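\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\title{\sc A Mean Value Identity and its Application to the Pointwise
Stabilization of a String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of B\'egout and Soria on the energy
decay of a string damped at an arbitrary irrational point. The state of the
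string at time $t+2$ is the arithmetic mean of three earlier states, and
Plancherel's theorem turns this identity into a decay estimate. No
observability inequality, nonlinear recursion or resolvent bound is needed. The
estimate implies that of B\'egout and Soria and is sharp, up to absolute
constants, at every irrational point. We also give a short proof of their
interpolation inequality.
\end{abstract}

{\let\thefootnote\relax
\footnotetext{2020 Mathematics Subject Classification: 93D15 (35L05, 35B40,
47D06, 26D15)}
\footnotetext{Key Words: pointwise damping, decay rate, mean value identity,
transference, interpolation inequality}}

\tableofcontents

\section{Introduction}

Let $a\in(0,1)$ and $b=1-a$. We study the string with a damper at $a$,
\begin{equation}\label{wave}
\left\{
\begin{array}{ll}
u_{tt}-u_{xx}+\delta_a u_t(t,a)=0, & t>0,\ 0<x<1,\\
u(t,0)=u(t,1)=0, & t\ge0,\\
(u,u_t)|_{t=0}=z.
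\end{array}
\right.
\end{equation}
Its energy $E(t)=\frac12\int_0^1(|u_t|^2+|u_x|^2)\,dx$ is nonincreasing. The
damper acts on the $n$th mode with strength
\[
s_n=\sin^2(n\pi a),\qquad n\ge1.
\]
As $\inf s_n=0$, a decay rate can only be expected for smooth data, and it
depends on the arithmetic of $a$. Polynomial rates for almost every $a$ are due
to Jaffard, Tucsnak and Zuazua~\cite{JTZ}. The main result of B\'egout and
Soria~\cite[Theorems~4.3.5 and 4.3.7]{BS}, recalled in Theorem~\ref{BSthm}
below, gives an explicit rate for \emph{every} irrational $a$.

Their proof has four stages. The damped solution is compared with the undamped
one, a weak observability inequality is established for the latter, the weak
energy is bounded from below by a generalized interpolation inequality, and the
resulting nonlinear recursion is solved. The first and last stages are quoted
from Ammari and Tucsnak~\cite{AT}.

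Our proof uses none of these stages. We observe that the semigroup $S(t)$ of
\eqref{wave} satisfies
\begin{equation}\label{mean}
S(2)=\tfrac13\bigl(\Id+S(2a)+S(2b)\bigr).
\end{equation}
Advancing a solution by $2k$ is therefore the same as averaging it $k$ times in
the time variable. Averaging is a Fourier multiplier, and Plancherel's theorem
bounds the energy of smooth solutions by a multiple of $R(t/100)$, where
\begin{equation}\label{R}
R(t)=\sup_{n\ge1}\frac{e^{-ts_n}}{n^2}.
\end{equation}
The rates of \cite{BS} follow by estimating each term of this supremum.

Let us situate this argument in the literature. The observability method has
recently been developed further, for bounded dampings, by Ammari and
Triki~\cite{ATr}. The other established method is to bound the resolvent on the
imaginary axis and then to invoke a Tauberian theorem, such as those of
Borichev and Tomilov~\cite{BT} or Rozendaal, Seifert and Stahn~\cite{RSS}. It
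is applied to point dampers by Rzepnicki and Schnaubelt~\cite{RS},
Hassine~\cite{Has} and Chill, Paunonen, Seifert, Stahn and
Tomilov~\cite[Section~6.2]{CPSST}, and to a closely related transport system by
Arora, Schwenninger, Vukusic and Waurick~\cite{ASVW}. The Tauberian theorem is
a substantial part of such a proof, and it avoids a logarithmic loss only under
a growth condition on the resolvent bound.

Our two tools are classical. Reducing a hyperbolic problem to a difference
equation goes back at least to Cooke and Krumme~\cite{CK}, and computations with
commuting time shifts are used systematically by D\'ager and Zuazua~\cite{DZ}.
Identity \eqref{mean} is the time domain form of the characteristic equation of
\eqref{wave}, which was studied by Bamberger, Rauch and Taylor~\cite{BRT} and by
Cox and Henrot~\cite{CH}. Truncating an orbit in order to apply a multiplier
bound is the transference argument of Calder\'on and of Coifman and
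Weiss~\cite{CW}; see Haase~\cite{Haa} for semigroups. What we believe to be new
is the use of \eqref{mean} with transference to obtain the decay rate, and the
resulting two-sided estimate for all irrational $a$.

The plan is the following. Section~\ref{interp} contains a short proof of the
interpolation inequality of \cite{BS}; the later sections do not depend on it.
The decay theorem is proved in Section~\ref{dirichlet}. Section~\ref{optimal}
shows that the rate \eqref{R} is sharp, and Section~\ref{mixed} treats the mixed
boundary condition. Since we rely on d'Alembert's formula, we do not cover the
further application to beams in \cite[Section~5.2]{BS}.

As for notation, function spaces are complex, and $C$, $c$ are positive absolute
constants whose values may change from line to line.

\section{The interpolation inequality}\label{interp}

\begin{thm}[{\cite[Theorem~2.1]{BS}}]\label{ineq}
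Let $\omega_1,\omega_2$ be nonnegative measurable functions on a measure space
$(\Omega,\Upsilon,\mu)$, with values almost everywhere in open intervals
$I_1,I_2$. Let $\Phi:I_1\to[0,\infty)$ and $\Psi:I_2\to[0,\infty)$ be concave,
with $1\le\Phi(\omega_1)\Psi(\omega_2)$ almost everywhere. Let $0<p<\infty$ and
$f\in L^p(\mu)\setminus\{0\}$. If the means
\[
m_j=\|f\|_{L^p(\mu)}^{-p}\int_\Omega|f|^p\omega_j\,d\mu,\qquad j=1,2,
\]
are finite, then $1\le\Phi(m_1)\Psi(m_2)$.
\end{thm}

\begin{proof}
The number $m_j$ is the mean of $\omega_j$ for the probability measure
$\nu=\|f\|_{L^p(\mu)}^{-p}|f|^p\mu$, so it lies in $I_j$. Both $\Phi$ and $\Psi$
are positive, because a nonnegative concave function with an interior zero
vanishes identically. Supporting lines at $m_1$ and $m_2$, together with
$1+r\le e^r$, give real $\alpha,\beta$ such that
$\Phi(s)\le\Phi(m_1)e^{\alpha(s-m_1)}$ on $I_1$ and
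$\Psi(s)\le\Psi(m_2)e^{\beta(s-m_2)}$ on $I_2$. Hence
\[
1\le\Phi(m_1)\Psi(m_2)\,e^{\alpha(\omega_1-m_1)+\beta(\omega_2-m_2)}
\quad\text{almost everywhere.}
\]
The exponent has $\nu$-mean zero, so it is nonpositive on a set of positive
measure. This gives the result.
\end{proof}

\begin{rmk}
This is the usual supporting line argument, applied once to
$\log\Phi+\log\Psi$. The proof in \cite{BS}, by the Cauchy--Schwarz inequality
and two applications of Jensen's inequality, is already short, so the gain here
is small. The substantial simplification concerns the decay theorem.
\end{rmk}

\section{Stabilization of the wave equation with Dirichlet boundary condition}
\label{dirichlet}

\subsection{Explanation of the method}

For a function $F$ of time, set
\begin{equation}\label{M}
MF(s)=\frac{F(s)+F(s+2a)+F(s+2b)}3,\qquad
m(\xi)=\frac{1+e^{2ia\xi}+e^{2ib\xi}}3,
\end{equation}
so that $M$ is the Fourier multiplier with symbol $m$. First, d'Alembert's
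formula shows that $M$ acts on solutions as translation by $2$
(Lemma~\ref{lemmean}). Second, Plancherel's theorem bounds the energy at time
$4k$ in terms of $|m|^{2k}$ (Lemma~\ref{lemplan}). Third,
$|m(\xi)|^2\le e^{-s_n/12}$ when $\xi$ is within $\pi/2$ of $n\pi$
(Lemma~\ref{lemsymb}).

\subsection{Notations and known results}\label{notations}

Let $X=H^1_0(0,1)\times L^2(0,1)$, with
$\|(u,v)\|^2=\|u'\|_{L^2}^2+\|v\|_{L^2}^2$. Let $\cD(\cA)$ be the space of pairs
$(u,v)\in H^1_0(0,1)^2$ such that $u$ is $H^2$ on each side of $a$ and
\[
u'(a_+)-u'(a_-)=v(a).
\]
Put $\cA(u,v)=(v,u'')$, where $u''$ is computed on each side of $a$, and
\[
\|(u,v)\|_{\cD(\cA)}^2=\|u\|_{H^2(0,a)}^2+\|u\|_{H^2(a,1)}^2+\|v'\|_{L^2}^2 .
\]
Clearly $\|\cA z\|\le\|z\|_{\cD(\cA)}$.

\medskip\noindent
\textbf{Well-posedness.}
Given $(u,v)\in X$, let $w\in H^1_0(0,1)$ solve $w''=v+u(a)\delta_a$. Then
$(w,u)$ is the unique preimage of $(u,v)$ under $\cA$. Testing the equation with
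$w$ and using $\sup|h|\le\|h'\|_{L^2}$ for $h=u,w$, we find
$\|w'\|_{L^2}\le\|v\|_{L^2}+\|u'\|_{L^2}$, and so
\begin{equation}\label{inverse}
\|\cA^{-1}\|\le2.
\end{equation}
Integration by parts gives
$\operatorname{Re}\langle\cA(u,v),(u,v)\rangle=-|v(a)|^2$. By the
Lumer--Phillips theorem, $\cA$ generates a contraction semigroup $S(t)$ on $X$.
The solution of \eqref{wave} is $(u,u_t)=S(t)z$, and
$E(t)=\frac12\|S(t)z\|^2$.

\medskip\noindent
\textbf{Known decay.}
Let $\omega_1:[0,\infty)\to(0,\infty)$ be continuous and decreasing, with
\[
\omega_1(n)\le s_n\quad\text{for all }n\ge1.
\]
In \cite{BS}, $\omega_1$ is the lower convex envelope of $(s_n)$; we shall not
need its convexity. For increasing functions $\Phi$ and $\Psi$ we write,
wherever these expressions are defined,
\[
\cH(s)=\frac1{\Psi^{-1}(1/\Phi(s))},\qquad
\cH^{-1}(r)=\Phi^{-1}\Bigl(\frac1{\Psi(1/r)}\Bigr).
\]

\begin{defi}[{\cite[Definition~4.3.1]{BS}}]\label{adm}
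Let $\Phi$ and $\Psi$ be positive, concave and increasing on $(0,\omega_1(0))$
and $(0,\infty)$ respectively, with $\Phi(0_+)=0$ and $\Psi(\infty)=\infty$. The
pair $(\Phi,\Psi)$ is \emph{admissible} if
\begin{equation}\label{pointwise}
1\le\Phi(\omega_1(x))\Psi(x^2)\quad\text{for all }x>1
\end{equation}
and if (a) or (b) holds:
\begin{enumerate}
\item[(a)] the range of $\cH$ contains $(0,1)$, and $\cH^{-1}(r)/r$ is
nondecreasing on $(0,1)$;
\item[(b)] $\Phi(s)=C_1s^{1/p}$ and $\Psi(s)=C_2s^{1/q}$, with $p,q\ge1$ and
$C_1,C_2>0$.
\end{enumerate}
\end{defi}

\begin{thm}[{\cite[Theorems~4.3.5 and 4.3.7]{BS}}]\label{BSthm}
Let $a\in(0,1)$ be irrational, let $z\in\cD(\cA)$ and let $t\ge0$.
\begin{enumerate}
\item If $(\Phi,\Psi)$ is admissible of type \textup{(a)}, then
\[
E(t)\le C\,\cH\Bigl(\frac1{t+1}\Bigr)\|z\|_{\cD(\cA)}^2
\]
whenever the right-hand side is defined.
\item If $(\Phi,\Psi)$ is admissible of type \textup{(b)}, then
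\[
E(t)\le K(t+1)^{-q/p}\|z\|_{\cD(\cA)}^2,
\]
where $K$ depends only on the pair $(\Phi,\Psi)$.
\item With $\varphi(x)=\omega_1(x)/x^2$ for $x>0$,
\[
\|S(t)z\|\le\frac{C}{\varphi^{-1}\bigl(\frac1{t+1}\bigr)}\|z\|_{\cD(\cA)}.
\]
\end{enumerate}
\end{thm}

In \cite{BS} the constants are written $C(a)$, the pair having been fixed
beforehand. Here $C$ is absolute, and Remark~\ref{rmkK} shows that $K$ must
depend on the pair.

\subsection{New results}\label{new}

\begin{thm}\label{main}
Let $R$ be given by \eqref{R}. For every $a\in(0,1)$, $z\in\cD(\cA)$ and
$t\ge0$,
\[
\|S(t)z\|^2\le C\,R(t/100)\,\|\cA z\|^2 .
\]
\end{thm}

We first check that this contains the known decay.

\begin{proof}[Proof of Theorem~\ref{BSthm}]
By Theorem~\ref{main}, it suffices to bound $R(t/100)$. Put $\tau=t+1$. Since
$s_n\le1$, we have $e^{ts_n/100}\ge1+ts_n/100\ge\tau s_n/100$. Consequently
$R(t/100)\le100h$ for any $h>0$ such that
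\begin{equation}\label{crit}
n^2s_n\ge\frac1{\tau h}\quad\text{for all integers }1\le n<h^{-1/2}.
\end{equation}

\emph{Assertion 1.} Take $h=\cH(1/\tau)$. If $1\le n<x<h^{-1/2}$, then
\eqref{pointwise} and (a) give
\[
x^2s_n\ge x^2\omega_1(x)\ge x^2\cH^{-1}(x^{-2})\ge\frac{\cH^{-1}(h)}h
=\frac1{\tau h}.
\]
Letting $x\searrow n$ yields \eqref{crit}.

\emph{Assertion 2.} Put $\theta=q/p$. Letting $x\searrow n$ in
\eqref{pointwise} gives $n^{-2}\le(C_1C_2)^qs_n^\theta$. Therefore
\[
R(t/100)\le2(C_1C_2)^q\sup_{s>0}s^\theta e^{-\tau s/100}
\le2(C_1C_2)^q(100\,\theta/\tau)^\theta .
\]

\emph{Assertion 3.} Take $h=N^{-2}$ with $N=\varphi^{-1}(1/\tau)$. For
$1\le n<N$ we have $n^2s_n\ge\omega_1(N)=N^2/\tau$, which is \eqref{crit}.
\end{proof}

Theorem~\ref{main} rests on three lemmas.

\begin{lem}\label{lemmean}
The mean value identity \eqref{mean} holds on $X$.
\end{lem}

\begin{proof}
By density we may take $z\in\cD(\cA)$. On each side of $a$, the functions
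$u_t\pm u_x$ are then continuous up to the boundary and depend only on $t\pm x$.
Since $u_t$ vanishes at both ends of the string, there are continuous functions
$f,g$ on $[0,\infty)$ such that, for $t\ge0$, $0<x<a$ and $0<y<b$,
\begin{align*}
u_t(t,x)&=f(t+a+x)-f(t+a-x),\\
u_x(t,x)&=f(t+a+x)+f(t+a-x),\\
u_t(t,1-y)&=g(t+b+y)-g(t+b-y),\\
-u_x(t,1-y)&=g(t+b+y)+g(t+b-y).
\end{align*}
Let $PF=F(\cdot+2a)$ and $QF=F(\cdot+2b)$. The continuity of $u_t$ at $a$ reads
$(P-1)f=(Q-1)g$. The jump condition reads $-(Q+1)g-(P+1)f=(P-1)f$. Thus
\begin{equation}\label{system}
(P-1)f-(Q-1)g=0,\qquad 2Pf+(Q+1)g=0.
\end{equation}
As $P$ and $Q$ commute, both $f$ and $g$ are annihilated by the determinant
\[
(P-1)(Q+1)+2P(Q-1)=3PQ-P-Q-1.
\]
So are their translates, and hence so are $u_t$ and $u_x$ as functions of $t$.
Since $PQ$ is translation by $2$, evaluating at $t=0$ gives \eqref{mean}.
\end{proof}

\begin{lem}\label{lemplan}
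For every integer $k\ge1$ and every $z\in\cD(\cA)$,
\[
\|S(4k)z\|^2\le C\sigma_k\|\cA z\|^2,\qquad\text{where}\quad
\sigma_k=\sup_{\xi\in\R}\frac{\xi^2|m(\xi)|^{2k}}{1+\xi^4}.
\]
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty((0,5))$ with $\chi=1$ on $[1,4]$. Let
\[
W(s)=\chi(s/k)\,S(s)\cA^{-1}z,
\]
extended by zero to $\R$. The orbit $S(s)\cA^{-1}z$ and its derivatives $S(s)z$
and $S(s)\cA z$ are continuous, and they are bounded by $4\|\cA z\|$ because of
\eqref{inverse}. Hence $W\in C^2_c(\R;X)$ and
\begin{equation}\label{W}
\int_\R\bigl(\|W\|^2+\|W''\|^2\bigr)\,ds\le Ck\|\cA z\|^2 .
\end{equation}
For $s\in[k,2k]$, the value $M^kW'(s)$ involves $W'(r)$ only for $r\in[k,4k]$,
where $W'(r)=S(r)z$. By Lemma~\ref{lemmean},
\[
M^kW'(s)=S(s)\Bigl(\frac{\Id+S(2a)+S(2b)}3\Bigr)^kz=S(s+2k)z,
\]
and the norm of this vector is at least $\|S(4k)z\|$. Plancherel's theorem in
$L^2(\R;X)$, with the unitary Fourier transform, now gives
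\begin{align*}
k\|S(4k)z\|^2\le\int_\R\|M^kW'\|^2ds
&=\int_\R\xi^2|m(\xi)|^{2k}\|\widehat W(\xi)\|^2d\xi\\
&\le\sigma_k\int_\R\bigl(\|W\|^2+\|W''\|^2\bigr)\,ds .
\end{align*}
We conclude by \eqref{W}.
\end{proof}

For the last lemma we recall Dirichlet's pigeonhole theorem: for each real
$N\ge1$ there is an integer $1\le n\le N$ with
$\operatorname{dist}(na,\Z)\le1/N$, and hence with $s_n\le\pi^2/N^2$.

\begin{lem}\label{lemsymb}
For every integer $k\ge1$, we have $\sigma_k\le C\,R(k/12)$.
\end{lem}

\begin{proof}
Put $d=\sin^2(a\xi)+\sin^2(b\xi)$. Expanding the square, we obtain
\[
|m(\xi)|^2=1-\tfrac49\bigl(d+\sin^2((a-b)\xi)\bigr)\le e^{-5d/12}.
\]
By symmetry we may take $\xi\ge0$. Write $\xi=n\pi+\eta$ with an integer $n\ge0$
and $|\eta|\le\pi/2$. As $a+b=1$,
\[
|\sin(a\eta)|\le|\sin\eta|=|\sin\xi|\le|\sin(a\xi)|+|\sin(b\xi)|.
\]
If $n\ge1$, then $\xi\ge n$ and
\[
|\sin(n\pi a)|=|\sin(a\xi-a\eta)|\le2|\sin(a\xi)|+|\sin(b\xi)|\le\sqrt{5d}.
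\]
The quotient defining $\sigma_k$ is thus at most
$n^{-2}e^{-ks_n/12}\le R(k/12)$.

If $n=0$, then $\xi^2\le\frac{\pi^2}4\sin^2\xi\le5d$, and the quotient is at most
$\xi^2e^{-k\xi^2/12}\le12/k$. Dirichlet's theorem with $N=\sqrt k$ gives
$1/k\le e^{\pi^2}R(k)\le e^{\pi^2}R(k/12)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $t<4$, use $\|S(t)z\|\le2\|\cA z\|$ and $R(t/100)\ge e^{-1}$. For $t\ge4$,
let $k=\lfloor t/4\rfloor\ge t/8$. Then $\|S(t)z\|\le\|S(4k)z\|$ and
$R(k/12)\le R(t/100)$, so Lemmas~\ref{lemplan} and \ref{lemsymb} give the result.
\end{proof}

\begin{rmk}
The key estimate \cite[Lemma~4.3.12]{BS} is proved there for data in
$(H^2\cap H^1_0)\times H^1_0$ and then extended by density in the norm of
$\cD(\cA)$. That step does not reach data $(u,v)$ with $v(a)\ne0$, since the
jump of $u'$ at $a$ is continuous for this norm and vanishes on $H^2(0,1)$. The
proof above applies directly to all of $\cD(\cA)$.
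\end{rmk}

\section{Optimality}\label{optimal}

The next result, which is not needed for Theorem~\ref{BSthm}, shows that only
the numerical constants in Theorem~\ref{main} can be improved.

\begin{prop}\label{sharp}
For every irrational $a\in(0,1)$ and every $t\ge0$,
\[
c\,R(4t)\le\|S(t)\cA^{-1}\|^2\le C\,R(t/100).
\]
\end{prop}

\begin{proof}
The upper bound is Theorem~\ref{main}. For $\xi\in\C\setminus\{0\}$, let
\[
w(x)=
\begin{cases}
\sin(b\xi)\sin(\xi x),&0\le x\le a,\\
\sin(a\xi)\sin(\xi(1-x)),&a\le x\le1.
\end{cases}
\]
Since $a/b$ is irrational, $w\ne0$. The jump of $w'$ at $a$ is $-\xi\sin\xi$.
Hence $(w,i\xi w)$ is an eigenvector of $\cA$, with eigenvalue $i\xi$, if
$\sin\xi+i\sin(a\xi)\sin(b\xi)=0$. For $\xi=n\pi+\eta$ this equation becomes
\begin{equation}\label{char}
\sin\eta=i\sin(n\pi a+a\eta)\sin(n\pi a-b\eta).
\end{equation}
Suppose that $s_n\le1/100$. On the circle $|\eta|=2s_n$ we have
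$|\sin\eta|\ge1.9\,s_n$, while each sine on the right of \eqref{char} has modulus
at most $\sqrt{s_n}+|\eta|\cosh|\eta|\le\frac54\sqrt{s_n}$. By Rouch\'e's
theorem, \eqref{char} has a root with $|\eta|<2s_n$. It follows that
\[
\|S(t)\cA^{-1}\|^2\ge\frac{|e^{i\xi t}|^2}{|\xi|^2}\ge\frac{e^{-4ts_n}}{16n^2}.
\]
Finally, Dirichlet's theorem provides $n_0\le32$ with $s_{n_0}\le1/100$. Every
term of $R(4t)$ with $s_n>1/100$ is at most $32^2$ times the term of index
$n_0$.
\end{proof}

\begin{rmk}\label{rmkK}
By Khinchin's theorem, almost every $a$ satisfies $\inf n^2s_n=0$ and, for each
$\varepsilon>0$, $s_n\ge c_\varepsilon n^{-2-\varepsilon}$. The lower convex
envelope of $(s_n)$ is then at least $c_\varepsilon x^{-2-\varepsilon}$ on
$[1,\infty)$, so there are admissible pairs of type (b) with $q=2$ and
$p=2+\varepsilon$. Suppose that $K$ in Theorem~\ref{BSthm} could be chosen
independently of the pair. Letting $\varepsilon\to0$, and using the equivalence
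of the norms $\|\cA z\|$ and $\|z\|_{\cD(\cA)}$, we would get
$\|S(t)\cA^{-1}\|^2=O(1/t)$. Proposition~\ref{sharp} at $t=1/s_n$ would then give
$\inf n^2s_n>0$, a contradiction.
\end{rmk}

\section{Another application: mixed boundary condition}\label{mixed}

We now replace $u(t,1)=0$ in \eqref{wave} by $u_x(t,1)=0$. In
Subsection~\ref{notations}, the space $H^1_0(0,1)$ becomes
$\{u\in H^1(0,1):u(0)=0\}$, and the condition $u'(1)=0$ is added to $\cD(\cA)$.
Well-posedness and \eqref{inverse} hold as before. Put
$\tilde s_n=\sin^2((n+\frac12)\pi a)$.

\begin{thm}\label{thmmixed}
For the mixed problem, for every $a\in(0,1)$, $z\in\cD(\cA)$ and $t\ge0$,
\[
\|S(t)z\|^2\le C\sup_{n\ge0}\frac{e^{-t\tilde s_n/100}}{(n+\frac12)^2}\;
\|\cA z\|^2 .
\]
\end{thm}

\begin{proof}
In the proof of Lemma~\ref{lemmean}, the terms $g(t+b-y)$ change sign. System
\eqref{system} becomes
\[
(P-1)f-(Q+1)g=0,\qquad 2Pf+(Q-1)g=0,
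\]
with determinant $3PQ+P-Q+1$. Thus $3S(2)=S(2b)-S(2a)-\Id$. After the same
changes of sign in \eqref{M}, the proof of Lemma~\ref{lemplan} applies with
$m(\xi)=\frac13(e^{2ib\xi}-e^{2ia\xi}-1)$.

This symbol satisfies $|m(\xi)|^2\le1-\frac49d\le e^{-5d/12}$, where now
$d=\sin^2(a\xi)+\cos^2(b\xi)$. Write $\xi\ge0$ as $(n+\frac12)\pi+\eta$ with
$n\ge0$ and $|\eta|\le\pi/2$. Then
\[
|\sin(a\eta)|\le|\sin\eta|=|\cos\xi|\le|\sin(a\xi)|+|\cos(b\xi)|,
\]
so $\tilde s_n=\sin^2(a\xi-a\eta)\le5d$. Moreover
$\xi^2/(1+\xi^4)\le(n+\frac12)^{-2}$. Hence
$\sigma_k\le\sup_{n\ge0}(n+\frac12)^{-2}e^{-k\tilde s_n/12}$, and we finish as in
the proof of Theorem~\ref{main}.
\end{proof}

\begin{rmk}
This recovers \cite[Theorems~5.1.1 and 5.1.2]{BS}. These are the assertions of
Theorem~\ref{BSthm} for the mixed problem, with $\tilde s_n$ in place of $s_n$,
with $\Psi((x+\frac12)^2)$ in \eqref{pointwise}, and with constants that may
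depend on $a$. Indeed, for irrational $a$ there is $n_0\ge1$ with
$\tilde s_{n_0}\le\tilde s_0$, so the term $n=0$ in Theorem~\ref{thmmixed} is at
most $(2n_0+1)^2$ times the term $n=n_0$. The terms $n\ge1$ are bounded as in the
proof of Theorem~\ref{BSthm}, with $n^2$ and $x^2$ replaced by $(n+\frac12)^2$
and $(x+\frac12)^2$ for Assertions~1 and~2.
\end{rmk}

\end{document}
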